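# Optimal Conditions for Structure Estimation in Exponential-Family Random Graph Models With Block Structure

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the recovery of unknown blocks from one observation of a random graph whose edges are dependent within blocks. Let $n$ be the number of nodes, $L$ the largest admissible block size, and $u$ the entropy of the graph. Schweinberger (2020) proved that restricted maximum likelihood is consistent when $u$ exceeds $n^{3/2}L\sqrt{\log n}$ times the squared size of the largest block. We show that $u/(nL^2)\to\infty$ suffices under the same assumptions, and that this condition is optimal for every estimator. We then remove the upper bound on block sizes and, for equal blocks, determine the thresholds for weak consistency and exact recovery, including their constants. The thresholds cover any number of blocks, transitive edge terms, geometrically weighted terms, and subgraph-count terms. They also cover stochastic block models of any density, which we show to be least favorable in a large class of dependent models.

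## 1. Introduction

Exponential-family random graph models [7, 12] assign to a graph $x$ the probability $\exp\{\langle\eta,s(x)\rangle-\psi(\eta)\}$. Suitable statistics $s(x)$ make edges dependent and can express features such as transitivity. Models with local dependence [15] confine this dependence to blocks of nodes. Their parameters can be estimated consistently when the blocks are known [16, 17]. We ask how much information is needed to find the blocks when they are not.

### 1.1. Recovery of unknown block structure

To our knowledge, the strongest general answer is Theorem 1 of Schweinberger [14]. Let $m$ be the size of the largest data-generating block, $L$ the largest block size allowed in estimation, and $u$ the absolute value of the expected loglikelihood. Under smoothness and identifiability conditions, that theorem shows that restricted maximum likelihood misclassifies a vanishing fraction of nodes, provided
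$$\frac{u}{n^{3/2}\,m^2\,L\sqrt{\log n}}\to\infty. \tag{1.1}$$
The graph must therefore be fairly dense, and the blocks must be small: if $m\asymp L$, then $L=o((n/\log n)^{1/6})$. Remark 8 of [14] attributes the gap between this result and those for stochastic block models to the lack of sharp concentration inequalities under dependence.

### 1.2. Contributions

We close the gap in two steps.

- **The optimal form of the consistency theorem.** Condition (1.1) can be replaced by $u/(nL^2)\to\infty$ (Theorem 1). If $u$ is only of order $nL^2$, the other assumptions of [14] can hold while every estimator misclassifies a quarter of the nodes (Theorem 2).
- **Sharp thresholds without an upper bound on block sizes.** We give finite-sample and asymptotic recovery bounds under arbitrary dependence within equal blocks (Propositions 2 and 3). They match, constants included, for three classes of models (Theorem 3). They also give the minimax thresholds over a nonparametric class of dependent models (Corollary 2).

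Section 2 describes the models, Section 3 states the results, and Section 4 proves them. Auxiliary lemmas are proved in the appendix.

### 1.3. Other, related literature

For independent edges, the exact recovery threshold was found in [1, 13] for two blocks. The rates of Zhang and Zhou [20] give its constant for $K=n^{o(1)}$ blocks; see also [9]. For arbitrary $K$, Chen and Xu [4] determine it up to constant factors, and [8] gives sufficient conditions for small, unequal blocks. We are not aware of a sharp exact recovery threshold for polynomially many blocks, even with independent edges.

Our thresholds consist of two conditions, like those of Hajek, Wu and Xu [10] for one hidden community. For independent edges, our weak consistency threshold is of the type found in [10, 11]. For dependent edges, [2] develops scalable methods, and [19] studies an approximate likelihood for multiple networks. Neither gives sharp thresholds.

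We borrow several ideas. Bounding likelihood ratios by Hellinger affinities is classical [18], and Proposition 2 extends the first-moment bound for planted matchings, as in [5]. Lower bounds based on exchanging two nodes appear in [1, 13]. The monotonicity argument of Corollary 2 comes from semirandom models [6].

## 2. Exponential-family random graph models with additional structure

Let $X=(X_{ij})_{i<j}$ be a random graph on $n$ nodes. Edges take values in a fixed finite set with at least two elements. (Countable sets are allowed in [14], but condition [C.4] there bounds the probability ratio of any two edge values, which forces finiteness.) A vector $z\in\{1,\dots,K\}^n$, $2\le K\le n$, divides the nodes into blocks $A_1,\dots,A_K$.

**Definition.** A positive probability mass function $P_{\theta,z}$ has *local dependence* if the $K$ within-block subgraphs and the individual between-block edges are mutually independent.

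A model is *homogeneous* if the following hold:

- edges are binary, and all blocks have size $m=n/K$;
- each within-block subgraph has the same law $F$, which is invariant under relabeling of nodes;
- between-block edges are Bernoulli$(q)$.

In that case $Q$ denotes the law of any collection of independent Bernoulli$(q)$ edges. Let $h$ be the binary entropy, and put
$$\mathrm{kl}(p,q)=p\log\frac pq+(1-p)\log\frac{1-p}{1-q},\qquad I(p,q)=-2\log\Big(\sqrt{pq}+\sqrt{(1-p)(1-q)}\Big).$$
The divergence $I$ is symmetric and satisfies $I\le \mathrm{kl}$. Each homogeneous example below comes with two numbers, $p$ and $J$, that determine its thresholds.

### 2.1. Example: stochastic block models

In **Model 1**, within-block edges are independent Bernoulli$(p)$. The probabilities $0<q<p<1$ may depend on $n$ in any way. Put $J=I(p,q)$.

### 2.2. Example: transitive edge and geometrically weighted terms

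Let $\mathrm{sp}_{ij}$ be the number of shared partners of $i$ and $j$ within their block. In **Model 2**,
$$F(x)\propto\exp\Big\{\theta_1\sum_{i<j}x_{ij}+\theta_2\theta_3\sum_{i<j}x_{ij}\big[1-(1-1/\theta_3)^{\mathrm{sp}_{ij}}\big]\Big\},$$
with fixed $\theta_1\in\mathbb R$, $\theta_2\ge0$, $\theta_3\ge1$, and $0^0=1$. These are the within-block terms used as examples in [14], and $\theta_3=1$ gives transitive edges. Define $p$ by $\operatorname{logit}p=\theta_1+\theta_2\theta_3$, and put $J=I(p,q)$.

### 2.3. Example: subgraph-count terms

Let $H_1$ be a single edge and $H_2,\dots,H_k$ be simple graphs, where $H_r$ has $v_r$ vertices and $e_r\ge1$ edges. In **Model 3**, which follows [3],
$$F(x)\propto e^{\mathcal H(x)},\qquad \mathcal H(x)=\sum_r\beta_r\,m^{2-v_r}\hom(H_r,x),$$
with fixed $\beta_1\in\mathbb R$ and $\beta_2,\dots,\beta_k\ge0$. We assume that $\Phi(y)=\sum_r\beta_ry^{e_r}+h(y)/2$ has a unique maximizer $p$ on $[0,1]$, which necessarily lies in $(0,1)$. With $d_a$ the degree of vertex $a$, put
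$$\phi(y)=\sum_r\beta_r\sum_{a\in V(H_r)}y^{d_a}p^{e_r-d_a},\qquad R(y)=\phi(p)+h(p)-\phi(y)-h(y),$$
$$J=\min_{0\le y\le1}\{R(y)+\mathrm{kl}(y,q)\}.$$

In Models 2 and 3, $q$ may depend on $n$ and may tend to zero, but $p-q$ is bounded below by a positive constant.

### 2.4. Notation

The data-generating values are $(\theta^\star,z^\star)$, with mass function $P^\star$, and $u=|\mathbb E\log P^\star(X)|$ is the entropy of $X$. We write
$$KL(\theta,z)=\mathbb E\log\frac{P^\star(X)}{P_{\theta,z}(X)},\qquad D(\theta,z)=-2\log\sum_x\sqrt{P^\star(x)P_{\theta,z}(x)}.$$
The *affinity* of two mass functions $\mu,\nu$ is $\sum\sqrt{\mu\nu}$.

Unless stated otherwise, $\delta(z,z')$ is the Hamming distance minimized over permutations of labels. An estimator is *weakly consistent* if $\delta(z^\star,\hat z)/n\to0$ in probability, uniformly in $z^\star$. It achieves *exact recovery* if $\mathbb P(\delta(z^\star,\hat z)=0)\to1$, uniformly in $z^\star$. A partition is *balanced* if all its blocks have the same size.

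For binary edges and $q<p$, let $\mathcal P(p,q;z)$ be the class of all laws with the following property. Given all other edges, each within-block edge is present with probability at least $p$, and each between-block edge with probability at most $q$.

The letters $c,C$ denote positive constants that may change from line to line.

## 3. Consistent estimation of block structure

Let $(\hat\theta,\hat z)$ be any point of a set $\Theta_0\times\mathbb Z_0$ whose loglikelihood is within 1 of the supremum over that set. Such a point always exists. The restricted maximum likelihood estimator of [14] is one.

### 3.1. Assumptions

For a constant $A\ge1$, we use the following conditions.

- **[A.1]** $(\theta^\star,z^\star)\in\Theta_0\times\mathbb Z_0$. The set $\Theta_0$ has dimension at most $An$ and is covered by $e^{An}$ balls of radius $A$.
- **[A.2]** $|\log P_{\theta,z}(x)-\log P_{\theta',z}(x)|\le n^A\|\theta-\theta'\|_2$ for all $x$, all $\theta,\theta'\in\Theta_0$, and all $z\in\mathbb Z_0$.
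- **[A.3]** Every $z\in\mathbb Z_0$ has blocks of size at most $L$. Changing one edge changes $\log P_{\theta,z}(x)$ by at most $AL$, for all $(\theta,z)\in\Theta_0\times\mathbb Z_0$.

**Lemma 1.** *Conditions [C.1]–[C.5] of [14] imply [A.1]–[A.3] for all large $n$.*

### 3.2. Main consistency results

Recall that $m\le L$ is the size of the largest data-generating block, and put
$$r_n=nL\big(m+\sqrt{L\log n}+\log n\big).$$

**Proposition 1.** *Consider a family with local dependence satisfying [A.1] and [A.2]. There is a constant $C$, depending only on $A$, such that with probability at least $1-3n^{-n}$:*

*(a) $D(\hat\theta,\hat z)\le Cn\log n$;*

*(b) if [A.3] holds, then also $KL(\hat\theta,\hat z)\le Cr_n$.*

**Theorem 1.** *Assume local dependence and [A.1]–[A.3]. Let $\delta$ be any discrepancy measure satisfying the identifiability condition of [14]: for some $C_1>0$,*
$$KL(\theta,z)\ge C_1\,\delta(z^\star,z)\,u/n\qquad\text{for all }(\theta,z)\in\Theta_0\times\mathbb Z_0. \tag{3.1}$$
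*Then, with probability at least $1-3n^{-n}$,*
$$\delta(z^\star,\hat z)/n\le C\,r_n/u.$$
*The right-hand side tends to zero whenever*
$$u/(nL^2)\to\infty. \tag{3.2}$$

The next result shows that (3.2) cannot be weakened, whichever estimator is used.

**Theorem 2.** *Fix $M\ge1$ and let $n=KL$ with $\log n\le L=o(n)$. For large $n$ there is an exponential family with local dependence, three edge values, and no unknown parameter other than $z$, with the following properties.*

*(a) For every $z^\star\in\mathbb Z_0$, it satisfies [C.1]–[C.5] of [14], and (3.1) for the Hamming discrepancy.*

*(b) $u\sim\min\{MnL^2,\ n^2/4\}$.*

*(c) Every estimator $\hat z$ satisfies $\max_{z^\star\in\mathbb Z_0}\mathbb P(\delta(z^\star,\hat z)\ge n/4)\to1$.*

*Remark 1. Comparison with (1.1).* Since $u=O(n^2)$, condition (1.1) forces $L=o(\sqrt n)$ and hence implies (3.2). For polylogarithmic $L$, the entropy required drops from $n^{3/2}$ to $n$, up to logarithmic factors. For dense graphs with $m\asymp L$, the admissible block size rises from $o((n/\log n)^{1/6})$ to $o(\sqrt n)$. By Theorem 2, the latter range is the full range.

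*Remark 2. The reach of (3.1).* In a homogeneous model satisfying [A.3], exchanging the blocks of two nodes has the same effect on the likelihood as changing at most $4m$ edges. Condition (3.1) for the Hamming discrepancy then forces $u=O(nmL)$, which contradicts both (1.1) and (3.2). Models whose signal lies inside the blocks therefore need a different measure of separation. Proposition 1(a) supplies one, with no restriction on block sizes.

**Corollary 1.** *Assume local dependence, [A.1], [A.2], and $P_{\theta,z}\in\mathcal P(p,q;z)$ on $\Theta_0\times\mathbb Z_0$. With probability at least $1-3n^{-n}$, the number of pairs of nodes that share a block under exactly one of $z^\star$ and $\hat z$ is at most $Cn\log n/I(p,q)$.*

Here the parameters and the block sizes are unknown, and the sizes may be unequal. If all true blocks have at least $m_0$ nodes and $m_0I(p,q)\gg\log n$, the errors are a vanishing fraction of the within-block pairs.

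### 3.3. Sharp thresholds

We now consider homogeneous models with known $F$, $q$ and $m$. The maximum likelihood estimator ranges over balanced partitions and breaks ties uniformly at random. Impossibility statements refer to a uniformly random balanced $z^\star$, so they also hold in the worst case.

Let $\pi$ be a partition of one block into *pieces*. Write a graph on the block as $(x,y)$, where $x$ collects the pairs inside pieces and $y$ the *cross pairs*. For a set $T$ of graphs invariant under relabeling, put $F_T=F\mathbf 1_T$ and
$$\gamma_T(\pi)=\sum_x\Big(\sum_y\sqrt{F_T(x,y)\,Q(y)}\Big)^2.$$
This quantity measures how closely the cross pairs can imitate between-block edges. Let $\gamma_1$ be its value when $T$ contains all graphs and $\pi$ separates one node from the rest.

**Proposition 2.** *Let $W=K^{-1}\sum_g\gamma_T(\pi_g)$, where $g$ ranges over the nonconstant maps $\{1,\dots,m\}\to\{1,\dots,K\}$ and $\pi_g$ is the partition into level sets. For every $F$ and $T$, the maximum likelihood estimator errs with probability at most*
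$$K\,F(T^c)+\sum_{r\ge2}(e^2W)^r.$$

**Proposition 3.** *Let $m\to\infty$, fix $c>0$, and let $\Delta$ be the Kullback–Leibler divergence $\sum F\log(F/Q)$ on one block. In each of the following cases, every estimator recovers $z^\star$ exactly with probability tending to zero:*

*(a) $K\to\infty$ and $\Delta\le(1-c)\,m\log K$;*

*(b) $K\to\infty$ and $\gamma_1\ge K^{-1+c}$;*

*(c) Model 1 holds and $mI(p,q)\le(1-c)\log n$.*

*In case (a), no estimator is weakly consistent either.*

These bounds match for all three examples. Put
$$\Gamma_1=\frac{mJ}{\log n},\qquad \Gamma_2=\frac{m\,\mathrm{kl}(p,q)}{2\log K}.$$

**Theorem 3.** *Consider Model 1, 2 or 3, with $m\to\infty$ and any number $K\ge2$ of blocks.*

*(a) Suppose $mJ\to\infty$, which is automatic in Models 2 and 3. A weakly consistent estimator exists if $\liminf\Gamma_2>1$. None exists if $\limsup\Gamma_2<1$.*

*(b) Maximum likelihood achieves exact recovery if $\liminf\min(\Gamma_1,\Gamma_2)>1$. If $\limsup\min(\Gamma_1,\Gamma_2)<1$, every estimator recovers $z^\star$ with probability tending to zero.*

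**Corollary 2.** *The positive statements of Theorem 3 for Model 1 hold uniformly over $\mathcal P(p,q;z^\star)$, for balanced $z^\star$. Exact recovery is achieved by the balanced partition with the most within-block edges. Since the class contains Model 1, its minimax thresholds are those of Model 1.*

*Remark 3. Both conditions matter.* In Model 1 with $p=0.9$ and $q=0.5$, we have $I\approx0.223$ and $\mathrm{kl}/2\approx0.184$. The threshold is then set by $\Gamma_2$. So the familiar criterion $mI>\log n$ is not sufficient when there are many blocks.

*Remark 4. The effect of dependence.* In Model 3, the equation $\Phi'(p)=0$ gives
$$R(y)=\mathrm{kl}(y,p)-\{\phi(y)-\phi(p)-\phi'(p)(y-p)\}.$$
Also $I(p,q)=\min_y\{\mathrm{kl}(y,p)+\mathrm{kl}(y,q)\}$. A triangle or star term with a positive coefficient makes $\phi$ strictly convex, and then $J<I(p,q)$. Compared with a stochastic block model of the same edge density, such terms leave the weak consistency threshold unchanged. They strictly raise the block size required by the condition $\Gamma_1>1$.

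*Remark 5. An example.* The simulations in [14] use Model 2 with $\theta=(-1,1,1)$ and $q\approx3/n$. Here $p=1/2$ and $J\to\log2$. Weak consistency is possible whenever $m\to\infty$, and the exact recovery threshold is $m=\log_2n$.

## 4. Proofs of main consistency results

We need four more lemmas. For balanced $z,z'$, let $s_k$ be $m$ minus the size of the largest intersection of block $k$ of $z$ with a block of $z'$. Put $\sigma(z,z')=\sum_ks_k$.

**Lemma 2.** *(i) $\delta(z,z')\le2\sigma(z,z')$.*

*(ii) A partition of $m$ nodes whose largest piece has size $m-s$ has at least $sm/2$ cross pairs.*

*(iii) If a function $a(z,z')$ of two balanced partitions is invariant under relabeling of nodes, then $\sum_{z'}a(z,z')=\sum_{z'}a(z',z)$.*

**Lemma 3.** *For $a,b,\lambda\in(0,1)$, we have $\mathrm{kl}(b+\lambda(a-b),b)\ge\kappa(\lambda)\,\mathrm{kl}(a,b)$, where $\kappa(\lambda)=\lambda+(1-\lambda)\log(1-\lambda)>0$.*

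**Lemma 4.** *Let $\mu,\nu$ be positive mass functions on a finite set, with affinity $\rho$. For an absolute constant $c$ and some $\tau$,*
$$\mu(\mu/\nu\le\tau)\;\nu(\mu/\nu\ge\tau)\ge c\rho^2/\log^2(e/\rho).$$

For $0<\epsilon<1/3$, call a partition of a block *coarse* if it has at most $1/\epsilon+1$ pieces, none larger than $(1-\epsilon)m$. Put $t=p-\epsilon(p-q)$. Let $T_\epsilon$ be the set of graphs in which, for every coarse partition, at least a fraction $t$ of the cross pairs are edges.

**Lemma 5.** *Let $m\to\infty$ in Model 1, 2 or 3.*

*(i) $\Delta\le(1+o(1))\binom m2\mathrm{kl}(p,q)$.*

*(ii) In Models 2 and 3, $c\le J\le C$, $\mathrm{kl}(p,q)\ge c$, and $\gamma_1\ge e^{-(J+o(1))m}$.*

*(iii) For each $\epsilon$ there is an invariant set $T\subseteq T_\epsilon$ such that, for large $n$,*
$$F(T^c)\le C_\epsilon(2/\epsilon)^me^{-c_\epsilon m^2J},\qquad \gamma_T(\{S,S^c\})\le e^{-(1-C\epsilon)|S|mJ}\quad(1\le|S|\le\epsilon m).$$
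*The constant $C$ does not depend on $\epsilon$.*

**Proof of Proposition 1.** By [A.1], $\Theta_0$ has an $n^{-A}$-net $\Theta'\subseteq\Theta_0$ with $\log|\Theta'|\le Cn\log n$. Put $\tau=\log|\Theta'\times\mathbb Z_0|+n\log n$, so that $\tau\le Cn\log n$.

By [A.2], replacing $\hat\theta$ by a nearest net point changes the loglikelihood, $KL$ and $D$ by at most 1 each. It therefore suffices to bound $D$ and $KL$ at all net points $(\theta,z)$ where
$$V=\log P^\star(X)-\log P_{\theta,z}(X)\le2.$$
Fix a net point. We exhibit three events, each of probability at most $e^{-\tau}$, outside which the bounds hold. A union bound then completes the proof.

For (a), we have $\mathbb Ee^{-V/2}=e^{-D/2}$. Markov's inequality gives $\mathbb P(V\le D-2\tau)\le e^{-\tau}$.

For (b), put $b=2AL$, so that changing one edge changes $V$ by at most $b$. Divide the pairs of nodes into three sets:

- $E^\star$, the pairs within blocks of $z^\star$, of which there are at most $nm/2$;
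- $E'$, the other pairs within blocks of $z$, of which there are at most $nL/2$;
- $O$, the remaining pairs.

Under both laws, the edges in $O$ are independent of each other and of the rest. Hence $V=V_O+V_1$, where $V_O=\sum_{e\in O}w_e$ is a sum of independent loglikelihood ratios and $V_1$ is the loglikelihood ratio on $E^\star\cup E'$.

*First term.* Each $w_e$ satisfies $\mathbb Ee^{-w_e}=1$ and has oscillation at most $b$, so $|w_e|\le b$. The inequality $w+e^{-w}-1\ge w^2/(2+b)$ holds for $w\le b$, and gives $\mathbb Ew_e^2\le(2+b)\mathbb Ew_e$. With $\lambda=1/(4+2b)$,
$$\mathbb Ee^{-\lambda w_e}\le1-\lambda\mathbb Ew_e+\lambda^2\mathbb Ew_e^2\le e^{-\lambda\mathbb Ew_e/2}.$$
Thus $V_O\ge\mathbb EV_O/2-(4+2b)\tau$, except with probability $e^{-\tau}$.

*Second term.* Let $g=\mathbb E(V_1\mid X_{E'})$. Under $P^\star$, the edges in $E'$ are independent of each other and of $X_{E^\star}$. So $|V_1-g|\le bnm/2$, and $g$ has bounded differences $b$. McDiarmid's inequality gives $g\ge\mathbb EV_1-b\sqrt{nL\tau}/2$, except with probability $e^{-\tau}$.

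*Conclusion.* Since $\mathbb EV_1\ge0$ and $KL=\mathbb EV_O+\mathbb EV_1$, we obtain $V\ge KL/2-Cr_n$. Therefore $V\le2$ implies $KL\le Cr_n$. ∎

**Proof of Theorem 1.** The bound follows from (3.1) and Proposition 1(b). It remains to show that (3.2) implies $r_n/u\to0$.

If $L\ge\log n/(2A)$, then $r_n\le CnL^2$. Otherwise $r_n\le Cn\log^2n$. In that case [A.3] shows that each edge value has conditional probability at most $(1+e^{-AL})^{-1}$ given any set of other edges. Hence $u\ge\binom n2\log(1+e^{-AL})\ge cn^{3/2}$. ∎

**Proof of Theorem 2.** *Construction.* Let $Q$ be the law on $\{0,1,2\}$ with $Q(2)=e^{-L}$ and $Q(1)=r$. Choose $r\in[1/n,1/3]$ so that the entropy of $Q$ is $\min\{2ML^2/n,1/2\}$. This is possible by continuity, because the entropy is $O(\log n/n)$ at $r=1/n$ and exceeds $1/2$ at $r=1/3$.

Mark each node independently with probability $1/2$. The marks are not observed. Given the marks, edges are independent. An edge between two marked nodes of the same block equals 2 with probability $1/2$ and is otherwise drawn from $Q$. All other edges have law $Q$.

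The resulting laws $P_z$ are positive and have local dependence. They form an exponential family, with the indicators of graphs as sufficient statistics.

*Parts (a) and (b).* Conditions [C.1]–[C.3] and [C.5] hold trivially, because there is no parameter $\theta$. Since $n=KL$, the set $\mathbb Z_0$ consists of the balanced partitions. Given the marks, every edge value has probability at least $e^{-L}/2$. Changing one edge therefore changes $\log P_z$ by at most $2L$, which gives [C.4].

The within-block subgraphs contribute $O(nL)$ to the entropy, and the $n(n-L)/2$ between-block edges contribute the rest. This proves (b).

By Lemma 2, at least $L\delta(z^\star,z)/4$ pairs lie within blocks of $z^\star$ and between blocks of $z$. Under $P_z$ these edges are independent with law $Q$. Under $P_{z^\star}$ each equals 2 with probability at least $1/8$. Kullback–Leibler divergence decreases under marginalization and is superadditive with respect to a product reference measure. Hence, for large $n$,
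$$KL\ge\frac{L\delta}4\Big(\frac L8-\log2\Big)\ge\frac{\delta L^2}{64}\ge\frac{\delta\,u}{128Mn}.$$
This is (3.1).

*Part (c).* Draw $z^\star$ uniformly from $\mathbb Z_0$. Reveal the marks and the labels of the marked nodes. Given this information and $X$, the remaining labels are assigned uniformly at random to the unmarked nodes.

With probability tending to one, at least $2n/5$ nodes are unmarked. In that case any given $\lceil n/8\rceil$ of them carry prescribed labels with probability at most $(4/K)^{n/8}$. So the probability that some relabeling of $\hat z$ is correct on at least $n/8$ unmarked nodes is at most $K^K2^n(4/K)^{n/8}$. This tends to zero, because $K\log K\le n$ and $K\to\infty$. Thus $\delta(z^\star,\hat z)\ge2n/5-n/8>n/4$ with probability tending to one. ∎

**Proof of Corollary 1.** Suppose $z$ and $z^\star$ disagree on $N$ pairs. Marginalizing to these pairs can only increase the affinity of $P^\star$ and $P_{\theta,z}$.

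Reveal the $N$ edges one at a time. At each step, one conditional edge probability is at least $p$ and the other is at most $q$. The conditional affinity is therefore at most $e^{-I(p,q)/2}$. Summing from the last edge backwards gives $D(\theta,z)\ge NI(p,q)$. Now apply Proposition 1(a). ∎

**Proof of Proposition 2.** Throughout, partitions are unlabeled. The maximum likelihood estimator minimizes the error under the uniform prior, and by symmetry its error is the same for every true partition $z$. So it suffices to bound the error of another estimator.

We maximize the likelihood over partitions all of whose blocks induce graphs in $T$. Let $\tilde P_z$ be $P_z$ restricted to the event that $z$ is such a partition. The error probability is at most
$$KF(T^c)+\sum_{z'\ne z}\sum_x\sqrt{\tilde P_z(x)\tilde P_{z'}(x)}.$$

Fix $z'$. Blocks common to $z$ and $z'$ contribute factors at most 1 to the inner sum, as do pairs that lie between blocks under both. The other pairs lie within a block under both partitions ($E_0$), under $z$ only ($E_1$), or under $z'$ only ($E_2$). Their contribution is
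$$\sum_{x_{E_0}}\Big(\sum_{x_{E_1}}\sqrt{Q(x_{E_1})\prod_kF_T(x_{A_k})}\Big)\Big(\sum_{x_{E_2}}\sqrt{Q(x_{E_2})\prod_lF_T(x_{A'_l})}\Big),$$
where the products run over the blocks of $z$ and of $z'$ that are not common.

Let $\pi_k$ be the partition of $A_k$ induced by $z'$, and put $a(z,z')=\prod_k\gamma_T(\pi_k)$, over the same blocks. The square of the first bracket factorizes over blocks and sums to $a(z,z')$. The square of the second sums to $a(z',z)$. By the Cauchy–Schwarz inequality, the display is at most
$$\sqrt{a(z,z')a(z',z)}\le\{a(z,z')+a(z',z)\}/2.$$
By Lemma 2(iii), it remains to bound $\sum_{z'\ne z}a(z,z')$.

Suppose exactly $r\ge2$ blocks of $z$ are not blocks of $z'$. Then $z'$ is described in $r!$ ways by nonconstant maps from these blocks to $\{1,\dots,r\}$. A partition into $j\ge2$ pieces arises from
$$r(r-1)\cdots(r-j+1)\le(r/K)^2K(K-1)\cdots(K-j+1)$$
such maps when $j\le r$, and from none otherwise. So the sum of $\gamma_T$ over the maps on one block is at most $r^2W/K$. The total is at most
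$$\sum_{r\ge2}\binom Kr\frac1{r!}\Big(\frac{r^2W}K\Big)^r\le\sum_{r\ge2}(e^2W)^r.\qquad∎$$

**Proof of Proposition 3.** *Case (a).* The logarithm of the number of balanced partitions is at least $n(\log K-1)-K\log K=(1-o(1))n\log K$. At most $2^nK^{\epsilon n}$ of them lie within distance $\epsilon n$ of a given partition. The mutual information between $z^\star$ and $X$ is at most the divergence of $P_{z^\star}$ from $Q$, which is $K\Delta$. Fano's inequality gives
$$\mathbb P(\delta(z^\star,\hat z)\le\epsilon n)\le\frac{1-c}{1-\epsilon}+o(1),\qquad 0\le\epsilon<1. \tag{4.1}$$
This rules out weak consistency.

For exact recovery, randomly form $g=\lfloor\log K\rfloor$ groups of $K'=\lfloor K/g\rfloor$ blocks. Reveal the node set of each group, and reveal the leftover blocks. This leaves $g$ independent problems with $\log K'\sim\log K$. By (4.1), each is solved with probability at most $1-c/2$ for large $n$. All are solved with probability at most $(1-c/2)^g\to0$.

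*Cases (b) and (c).* We find many exchanges of two nodes that do not lower the likelihood by much. Put $s=1$ in case (b) and $s=\lceil m/\log^2n\rceil$ in case (c). Fix subsets $S_k\subset A_k$ of size $s$, and put $B_k=A_k\setminus S_k$. For $i\in\bigcup_kS_k$, let $r_{il}$ be the vector of edges between $i$ and $B_l$.

Let $\mu_k$ be the conditional law of $r_{ik}$, for $i\in S_k$, given the subgraph on $B_k$. Put $\lambda_k=\mu_k/Q$, and let $\rho_k$ be the affinity of $\mu_k$ and $Q$. Take $\tau_k$ from Lemma 4, and put
$$a_k=\mu_k(\lambda_k\le\tau_k),\qquad b_k=Q(\lambda_k\ge\tau_k).$$
In case (b), $\mathbb E\rho_k^2=\gamma_1$, so $\mathbb E(a_kb_k)\ge c'(\gamma_1-K^{-2})/\log^2(eK)$. In case (c), $a_k$ and $b_k$ are nonrandom and $\rho_k^2\ge n^{-1+c}$. In both cases,
$$Ks\,\mathbb E(a_kb_k)\to\infty. \tag{4.2}$$

Call $i\in S_k$ *weak* if $\lambda_k(r_{ik})\le\tau_k$, and let $w_k$ be the number of weak nodes in $S_k$. For $l\ne k$, let $N_{kl}$ count the weak $i\in S_k$ with $\lambda_l(r_{il})\ge\tau_l$. Given the within-block subgraphs, the $N_{kl}$ are independent binomial$(w_k,b_l)$ variables.

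Split the blocks into two nearly equal halves $\mathcal K_1,\mathcal K_2$, and put
$$N=\sum_{k\in\mathcal K_1,\,l\in\mathcal K_2}N_{kl}N_{lk},\qquad Y_j=\sum_{k\in\mathcal K_j}w_kb_k.$$
Each $Y_j$ is a sum of independent $[0,1]$-valued variables, so $Y_j\to\infty$ in probability by (4.2).

The conditional mean of $N$ is $Y_1Y_2$. The conditional variance of $N_{kl}N_{lk}$ is at most $w_kb_kw_lb_l(1+w_kb_l+w_lb_k)$. In both cases $w_kb_l\le1+w_kb_k$, so the conditional variance of $N$ is at most $Y_1Y_2(3+Y_1+Y_2)$. Chebyshev's inequality gives $N\to\infty$ in probability.

For each pair $i\in S_k$, $j\in S_l$ counted by $N$, exchanging $i$ and $j$ multiplies the likelihood by
$$\frac{\lambda_k(r_{jk})\,\lambda_l(r_{il})}{\lambda_k(r_{ik})\,\lambda_l(r_{jl})}\;\xi_{ij}\ \ge\ \xi_{ij}.$$
Here $\xi_{ij}$ is the likelihood ratio of the $4(s-1)$ edge variables joining $\{i,j\}$ to the rest of $S_k\cup S_l$.

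In case (b), $\xi_{ij}=1$. In case (c), $\xi_{ij}$ is independent of all the vectors $r_{i'l'}$, and
$$\mathbb E(1-\sqrt{\xi_{ij}})^2=2-2e^{-2(s-1)I(p,q)}\to0.$$
By Markov's inequality, with probability tending to one, at least half of the $N$ exchanges have $\xi_{ij}\ge1/2$. They yield distinct partitions. So the posterior probability $\omega$ of the true partition tends to zero in probability. Finally, every estimator satisfies $\mathbb P(\hat z=z^\star)\le\mathbb P(\omega>\epsilon)+\epsilon$ for all $\epsilon>0$. ∎

**Proof of Theorem 3.** Write $\Lambda=m\,\mathrm{kl}(p,q)/2$. If $mJ\to\infty$, then $\Lambda\to\infty$, by $\mathrm{kl}\ge I$ in Model 1 and by Lemma 5(ii) otherwise.

*Impossibility.* By passing to subsequences, we may assume one of two alternatives.

- $\Gamma_2\le1-c$ and $mJ\to\infty$. Then $K\to\infty$, and Lemma 5(i) allows us to apply Proposition 3(a).
- $\Gamma_1\le1-c$. In Model 1 we apply Proposition 3(c). In Models 2 and 3 we have $m=O(\log n)$, so $\log K\sim\log n$, and Lemma 5(ii) allows us to apply Proposition 3(b).

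*A bound for large cuts.* For the positive statements, assume $\Lambda\ge(1+c)\log K$, and take $\epsilon$ small in terms of $c$. Let $\pi$ be a partition of a block whose largest piece has size $m-s$, with $s>\epsilon m$. Repeatedly merge two pieces of size at most $\epsilon m$, until this is no longer possible.

The result $\pi'$ is coarse, and its largest piece has size at most $\max(m-s,2\epsilon m)$. By Lemma 2(ii), it has $N\ge(1-2\epsilon)sm/2$ cross pairs. Chernoff's bound and Lemma 3 give
$$\mathbb P\{\mathrm{Bin}(N,q)\ge tN\}\le e^{-\kappa_\epsilon s\Lambda},\qquad \kappa_\epsilon=(1-2\epsilon)\kappa(1-\epsilon). \tag{4.3}$$
Note that $\kappa_\epsilon\to1$ as $\epsilon\to0$.

*Weak consistency.* Call a balanced partition *admissible* if all but at most $\epsilon K$ of its blocks induce graphs in $T_\epsilon$. By Lemma 5(iii), $F(T_\epsilon^c)\to0$. So $z^\star$ is admissible with probability tending to one.

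Consider $z$ with $\sigma(z,z^\star)=\sigma$. The true partition splits each block of $z$ into pieces, and all the resulting cross pairs are independent Bernoulli$(q)$. The exceptional blocks and the blocks with $s_k\le\epsilon m$ together contribute at most $2\epsilon n$ to $\sigma$. By (4.3), $z$ is admissible with probability at most
$$2^K\exp\{-\kappa_\epsilon\Lambda(\sigma-2\epsilon n)\}.$$

There are at most $K^K2^nK^\sigma$ partitions with $\sigma(z^\star,z)=\sigma$: specify the label of the largest piece of each true block, the set of other nodes, and their labels. By Lemma 2(iii), the same bound holds for $\sigma(z,z^\star)=\sigma$.

For small $\epsilon$, the probability that some $z$ with $\sigma\ge\sqrt\epsilon\,n$ is admissible is therefore at most
$$nK^K2^{n+K}\exp\Big\{-\frac{c}{2(1+c)}\sqrt\epsilon\,n\Lambda\Big\}.$$
This tends to zero, since $\Lambda\to\infty$ and $K\log K\le n\Lambda/m$. By Lemma 2(i), with probability tending to one, every admissible partition is within distance $2\sqrt\epsilon\,n$ of $z^\star$. Letting $\epsilon\to0$ slowly enough and choosing any admissible partition proves (a).

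*Exact recovery.* Assume also that $mJ\ge(1+c)\log n$, and take $T$ from Lemma 5(iii). Then $KF(T^c)\to0$. By Proposition 2, it suffices to show that $W\to0$.

The Cauchy–Schwarz inequality gives two facts. First, $\gamma_T(\pi)$ does not decrease when pieces are merged. Second, $\gamma_T(\pi)\le\max_xQ\{y:(x,y)\in T\}$.

At most $K\binom msK^s$ maps $g$ have a largest level set of size $m-s$. For $s\le\epsilon m$, merge all the other level sets and use Lemma 5(iii). For $s>\epsilon m$, pass to $\pi'$ and use (4.3) together with $\binom ms\le2^{s/\epsilon}$. We obtain
$$W\le\sum_{s\ge1}\big(n\,e^{-(1-C\epsilon)mJ}\big)^s+\sum_{s\ge1}\big(2^{1/\epsilon}K\,e^{-\kappa_\epsilon\Lambda}\big)^s.$$
For small $\epsilon$, both bases tend to zero. This proves (b). ∎

**Proof of Corollary 2.** Let the law of $X$ belong to $\mathcal P(p,q;z^\star)$. Generating edges one at a time from common uniform variables couples $X$ with a graph $Y$ from Model 1, such that $X\ge Y$ within true blocks and $X\le Y$ between them.

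The proof of weak consistency uses only lower bounds on edge counts within true blocks and upper bounds on edge counts between them. It therefore applies to $X$.

In Model 1, maximum likelihood maximizes the number of within-block edges. Since it succeeds with random tie-breaking, $z^\star$ is the unique maximizer for $Y$ with probability tending to one. Passing from $Y$ to $X$ cannot reduce the lead of $z^\star$ over any other partition. ∎

## 5. Discussion

Under the assumptions of [14], the order $nL^2$ separates guaranteed consistency from possible failure of all estimators. When the signal lies within blocks, the upper bound on block sizes disappears, and dependent models can be analyzed as sharply as stochastic block models.

Some questions remain open. Propositions 2 and 3(a)–(b) apply to every within-block law, but we have matched the bounds only for Models 1–3 and, in the minimax sense, over $\mathcal P(p,q;z)$. The sharp constants require equal block sizes tending to infinity. We do not treat the critical window, or Model 3 when $\Phi$ has several maximizers. Finally, our estimators involve exhaustive search, and we make no claim about efficient computation.

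## Appendix: Proofs of auxiliary results

**Proof of Lemma 1.** Conditions [C.5] and [C.4] of [14] give [A.1] and [A.3] directly.

Write $\mu^\star=\mathbb Es(X)$ and $\eta^\star=\eta(\theta^\star,z^\star)$. For fixed $\alpha,A_1>0$, condition [C.3] states that
$$|\langle\eta(\theta,z)-\eta(\theta',z),\mu\rangle|\le A_1u\|\theta-\theta'\|_2$$
for all $\mu$ in the relative interior of the convex hull of the values of $s$ that satisfy $|\langle\eta^\star,\mu-\mu^\star\rangle|<\alpha u$.

By [A.3], $|\langle\eta^\star,s(x)-\mu^\star\rangle|\le ALn^2$ for every $x$. So [C.3] applies both to $\mu^\star$ and to $\mu^\star+\lambda(s(x)-\mu^\star)$, where $\lambda=\min\{1/2,\ \alpha u/(2ALn^2)\}$. Subtracting, and using $u=O(n^2)$, we get
$$|\langle\eta(\theta,z)-\eta(\theta',z),s(x)-\mu^\star\rangle|\le Cn^3\|\theta-\theta'\|_2.$$
Thus $\log P_{\theta,z}-\log P_{\theta',z}$ has oscillation at most $2Cn^3\|\theta-\theta'\|_2$. It takes both a nonnegative and a nonpositive value, because both mass functions sum to 1. This gives [A.2]. ∎

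**Proof of Lemma 2.** (i) Match each block with $s_k<m/2$ to the block of $z'$ that contains its majority. This matching is injective; extend it to a permutation. Block $k$ then contributes at most $2s_k$ errors.

(ii) Each node is separated from at least $s$ others.

(iii) By symmetry, neither sum depends on $z$. The two sums have the same total over $z$. ∎

**Proof of Lemma 3.** For $x>-1$, put
$$f(x)=(1+x)\log(1+x)-x=x^2\int_0^1\frac{1-w}{1+wx}\,dw.$$
Then $\mathrm{kl}(a,b)=bf(\frac{a-b}b)+(1-b)f(\frac{b-a}{1-b})$. So it suffices to prove that $f(\lambda x)\ge\kappa(\lambda)f(x)$.

We have $\frac{1+wx}{1+\lambda wx}\ge\frac{1-w}{1-\lambda w}$. Both $\frac{1-w}{1+wx}$ and $\frac{1-w}{1-\lambda w}$ are nonincreasing in $w$. Chebyshev's integral inequality gives
$$f(\lambda x)\ge f(x)\,\lambda^2\int_0^1\frac{1-w}{1-\lambda w}\,dw=f(x)\,\kappa(\lambda).\qquad∎$$

**Proof of Lemma 4.** Put $\lambda=\mu/\nu$. The points with $\lambda>16/\rho^2$ contribute at most $\rho/4$ to $\rho$, and so do the points with $\lambda<\rho^2/16$.

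The remaining range is covered by $M\le C\log(e/\rho)$ intervals of the form $[a,2a]$. So some set $G=\{a\le\lambda\le2a\}$ contributes at least $\rho/(2M)$, and hence $\mu(G)\nu(G)\ge\rho^2/(4M^2)$.

Let $\tau$ be a median of $\lambda$ under $\nu(\cdot\mid G)$. Then $\nu(\lambda\ge\tau)\ge\nu(G)/2$ and $\mu(\lambda\le\tau)\ge a\nu(G)/2\ge\mu(G)/4$. ∎

**Proof of Lemma 5.** *Model 1.* Part (i) holds with equality. For (iii), take $T=T_\epsilon$. There are at most $(2/\epsilon)^m$ coarse partitions, each with at least $\epsilon m^2/2$ cross pairs. By Lemma 3, $\mathrm{kl}(t,p)\ge\kappa(\epsilon)\mathrm{kl}(q,p)\ge\kappa(\epsilon)J$. Chernoff's bound then gives the estimate of $F(T^c)$. Direct calculation gives $\gamma_T(\{S,S^c\})\le e^{-|S|(m-|S|)J}$.

*Model 2.* Since $p$ is fixed and $p-q\ge c$, we have $c\le J\le C$ and $\mathrm{kl}(p,q)\ge c\{1+\log(1/q)\}$. The second bound also holds in Model 3.

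Let $G$ be the law of independent Bernoulli$(p)$ edges. Put $\vartheta=\theta_2\theta_3$ and $U=\sum_{i<j}x_{ij}(1-1/\theta_3)^{\mathrm{sp}_{ij}}$. Then $F=Ge^{-\vartheta U}/\mathbb E_Ge^{-\vartheta U}$, and $\mathbb E_GU\le m^2(1-p^2/\theta_3)^{m-2}\to0$. By Jensen's inequality,
$$Ge^{-\vartheta U}\le F\le(1+o(1))\,G.$$

The upper bound transfers (iii) from Model 1. It also shows that the edge probability under $F$ tends to $p$, and that
$$\Delta\le o(1)+\mathbb E_F\log(G/Q)=\binom m2\big\{\mathrm{kl}(p,q)+o(1+\log(1/q))\big\}. \tag{A.1}$$
This proves (i).

For (ii), let $\tilde{\mathbb E}$ refer to independent edges with probability $\tilde p=\sqrt{pq}\,e^{J/2}$ at node 1 and probability $p$ elsewhere. The Cauchy–Schwarz inequality and the lower bound on $F$ give
$$\sqrt{\gamma_1}\ge\sum_x\sqrt{G(x)}\sum_y\sqrt{F(x,y)Q(y)}\ge e^{-(m-1)J/2}\,\tilde{\mathbb E}e^{-\vartheta U/2}.$$
Moreover, $\tilde{\mathbb E}U\le o(1)+m\tilde p(1-\tilde pp/\theta_3)^{m-2}=O(1)$. Jensen's inequality completes the proof of (ii).

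*Model 3.* The arithmetic–geometric mean inequality gives
$$\sum_ay^{d_a}p^{e_r-d_a}\le2y^{e_r}+(v_r-2)p^{e_r},$$
with equality for $H_1$. Hence $R(y)\ge2\{\Phi(p)-\Phi(y)\}>0$ for $y\ne p$. Together with $p-q\ge c$ and $J\le R(0)-\log(1-q)$, this shows that $c\le J\le C$.

For $\eta>0$, let $T^\eta$ be the set of graphs such that
$$\Big|\sum_{i\in U,\,j\in V}(x_{ij}-p)\Big|\le\eta m^2\quad\text{for all node sets }U,V. \tag{A.2}$$
We use Theorems 3.2 and 4.1 of Chatterjee and Diaconis [3]. Under our assumptions on $\beta$ and $\Phi$, they state that
$$\log\sum_xe^{\mathcal H(x)}=m^2\{\Phi(p)+o(1)\},\qquad F\big((T^\eta)^c\big)\le C_\eta e^{-c_\eta m^2}.$$
Consequently, each homomorphism density converges to $p^{e_r}$, and the entropy of $F$ is $m^2\{h(p)+o(1)\}/2$. So $\Delta$ equals the right-hand side of (A.1), which proves (i).

Take $T=T^\eta$ with fixed $\eta\le\epsilon^3(p-q)/2$. Apply (A.2) to each piece of a coarse partition and its complement. If the partition has $N\ge\epsilon m^2/2$ cross pairs, then at least $pN-\eta m^2/\epsilon\ge tN$ of them are edges. Thus $T\subseteq T_\epsilon$.

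Now let $|S|=s\le\epsilon m$, $B=S^c$, and $m'=m-s$. Call the subgraph $x_B$ *good* if (A.2) holds for all $U,V\subseteq B$. It is good whenever $x\in T$. For $i\in S$, let $r_i$ be the vector of edges from $i$ to $B$, and $y_i$ the mean of its entries. We claim that, for good $x_B$ and all values of the other edges,
$$\mathcal H(x)=\mathcal H_B(x_B)+m'\sum_{i\in S}\phi(y_i)+O(s^2+\eta sm), \tag{A.3}$$
where $\mathcal H_B$ collects the homomorphisms into $B$.

Homomorphisms that send at least two vertices into $S$ contribute $O(s^2)$. Consider those that send only the vertex $a$ of $H_r$ into $S$, to the node $i$. In the sum that counts them, replace the edge factors within $B$ by $p$, one at a time. By (A.2), which extends to $[0,1]$-valued weights by bilinearity, each replacement changes the sum by at most $\eta m^{v_r-1}$. What remains is $(m')^{v_r-1}y_i^{d_a}p^{e_r-d_a}$. Multiplying by $\beta_rm^{2-v_r}$ and summing proves (A.3).

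Let $\mu$ be the law on $\{0,1\}^{m'}$ proportional to $e^{m'\phi(y)}$, where $y$ is the mean of the entries. There are only $e^{O(s^2)}$ subgraphs on $S$. So by (A.3), the conditional mass function of the remaining edges, given a good $x_B$, equals $e^{O(s^2+\eta sm)}\prod_{i\in S}\mu(r_i)$.

By Stirling's formula, the vectors with mean $y$ have total mass $e^{-m'R(y)+o(m)}$ under $\mu$, and $e^{-m'\mathrm{kl}(y,q)+o(m)}$ under $Q$. The affinity $\rho$ of $\mu$ and $Q$ therefore satisfies $\rho^2=e^{-m'(J+o(1))}$. This estimate is uniform in $q\le p$, because rounding $y$ down to a multiple of $1/m'$ increases $R(y)+\mathrm{kl}(y,q)$ by at most $o(1)$.

It follows that $\gamma_T(\{S,S^c\})\le e^{O(s^2+\eta sm)}\rho^{2s}$, which proves (iii). For $s=1$, keeping only the good $x_B$ gives $\gamma_1\ge F(T)\,e^{-O(1+\eta m)}\rho^2$. Since $\eta$ can be arbitrarily small, (ii) follows. ∎
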